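# Short proofs of sequential uniformisation for finite-valued and deterministic transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Jecker, Löding and Winter proved that sequential uniformisation is decidable for finite-valued and for deterministic transducers, and that a computable delay suffices. We prove both results with eight elementary lemmas. The finite-valued proof does not assume Weber's decomposition theorem. The deterministic proof uses no monoids and no Ramsey theory, and it gives an EXPTIME upper bound.

## 1. The theorem and what is new

A *transducer* is a finite automaton whose transitions carry an input word and an output word, and whose accepting states may append a final output. We view a computation as a sequence of input and output letters, with the input of each transition preceding its output. A transducer is *$m$-valued* if every input has at most $m$ outputs, and *finite-valued* if it is $m$-valued for some $m$. It is *sequential* if it reads its input deterministically, one letter per transition.

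A *deterministic transducer* is a deterministic two-tape automaton in which each state specifies the tape to read next. It accepts $(u,v)$ if it consumes $u{\dashv}$ and $v{\dashv}$ and ends in an accepting state. Here $\dashv$ is an endmarker.

Let $G$ be the free group on the output alphabet. The *delay* between words $x,y$ is $x^{-1}y\in G$. Its reduced length is their *distance*, which is a metric. The *lag* of two runs on the same input is the largest distance between their outputs on a prefix of that input.

A *uniformiser* of $T$ will always mean a sequential transducer $U$ with the same domain as $T$ such that $T$ accepts $(u,U(u))$ for every $u$ in that domain. It is a *$k$-uniformiser* if these accepting computations can be chosen so that, just before each input letter, the outputs of $T$ and $U$ so far are at distance at most $k$.

**Theorem.** *Let $T$ be a finite-valued or a deterministic transducer.*

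1. *It is decidable whether $T$ has a uniformiser.*
2. *One can compute $k$ from $T$ such that, if $T$ has a uniformiser, then it has a $k$-uniformiser.*

### Previous work

Carayol and Löding [2] showed that the problem is undecidable in general and decidable for automatic relations. The theorem is due to Filiot, Jecker, Löding and Winter [1]. In the finite-valued case they state part 2 for trim real-time unions of unambiguous transducers, and deduce part 1 from Weber's decomposition theorem [3, 4]. Their proofs use more than thirty auxiliary statements in addition to that theorem.

I know of no simpler proof for either class, and the later overview [6] refers to [1] for both. Exibard, Filiot and Jecker [5] prove PSPACE-completeness for the smaller class of finite unions of sequential transducers. They also attribute a 3EXPTIME bound for the finite-valued case to [1].

### What is new

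- **One dimension argument replaces two theorems.** Lemma 2 does the work of both Weber's decomposition and the bounded-lag inclusion theorem of [1]. As a result, part 2 holds for every finite-valued transducer as given.
- **The finite-valued pumping takes three short lemmas.** An equivalence relation on runs, and a way of inserting loops that only ever extends the pumped word, replace the structural analysis of the transition monoid and the lag inequalities in [1].
- **The deterministic case has a different proof.** A first-repetition argument (Lemma 7) replaces transformation sequences, profiles, saturation, pump-words and the strategy invariants. It also puts the problem in EXPTIME, a bound not stated in [1].

For finite-valued transducers I prove computability of $k$, as stated in [1], and do not optimise the bound.

### Borrowed ideas and facts used

The safety game, and the idea of running a hypothetical uniformiser on a pumped input, come from [1]. Lexicographic selection of runs comes from [4], and twinning from Choffrut [7]. Lemma 2 combines the linear algebra method for set-pair inequalities [8] with the stabilisation argument for weighted automata [9]. Counting costly transitions follows the theory of distance automata [10], which [6] applies to a related uniformisation problem.

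No theorem from these papers is assumed. We use only three standard facts:

- Regular languages are effectively closed under Boolean operations and images under transducers.
- For every $c$ there is a computable $R$ such that each $c$-colouring of the pairs of an $R$-element set has a monochromatic triangle (Ramsey).
- In a free group, $g^n=h^n$ with $n\ge1$ implies $g=h$ [11].

## 2. Reduction to prunings

For $w=a_1\cdots a_t$, write $w[i,j]=a_{i+1}\cdots a_j$. We assume that $T$ has nonempty domain, the other case being trivial.

**Normalisation.** View $T$ as an automaton with one initial state $q_0$ that reads one input or output letter at a time. If $T$ is deterministic, record in its state which endmarkers have been read, forbid reading past them, and accept only after both. Treat its output endmarker as an ordinary letter. A uniformiser can append this letter at the end, and erasing it does not increase distances.

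Cut computations after each input letter other than $\dashv$. A piece from $p$ to $q$ consisting of output $v$ followed by input $a$ becomes a transition $p\xrightarrow{a|v}q$. The last piece of an accepting computation, starting in $p$ and having output $v$, becomes $p\xrightarrow{\dashv|v}f$, where $f$ is a new state and the only accepting one. Remove useless states.

Call the resulting machine $\mathcal T$, its state set $Q$, and its domain $\mathrm{dom}$. Uniformisers now produce their final output on reading $\dashv$. For fixed $p,a,q$, the possible outputs $v$ form an effectively regular set.

If $T$ is finite-valued, these sets are finite, since otherwise some input would have infinitely many outputs. If $T$ is deterministic, we have:

> **(Det)** Two runs of $\mathcal T$ from the same state on the same input are equal if the output of one is a prefix of the output of the other.

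Indeed, the underlying computations of $T$ take the same steps until one ends. At that point the other has also read its last input letter, or both endmarkers, so it ends too.

**Prunings.** An *input prefix* is a prefix of a word of $\mathrm{dom}$. Let $\mathcal T_0$ be a submachine of $\mathcal T$ with the same domain and finitely many transitions, whose outputs have length at most $M$. A *pruning of width $N$* assigns to each input prefix $w$ a nonempty set $K(w)$ of runs of $\mathcal T_0$ from $q_0$ on $w$, such that:

- every run in $K(wa)$ extends a run in $K(w)$;
- the outputs of the runs in $K(w)$ are pairwise at distance at most $N$.

**Lemma 1.** *Given $\mathcal T_0$ and $N$, an algorithm either constructs an $(N+M)$-uniformiser of $T$ or correctly reports that there is no pruning of width $N$.*

*Proof.* A *position* is a pair $(D,C)$. Here $D$ is a nonempty residual $u^{-1}\mathrm{dom}$, and $C$ is a nonempty set of pairs $(p,x)$, with $p\in Q$ and $x$ an output word of length at most $N$.

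A *move* from $(D,C)$ on a letter $a$ consists of a word $o$ and a position $(a^{-1}D,C')$ satisfying the following condition. For each $(q,y)\in C'$, there are $(p,x)\in C$ and a transition $p\xrightarrow{a|v}q$ of $\mathcal T_0$ with $xv=oy$.

There are finitely many positions and moves. By repeated deletion, compute the largest set $W$ in which every position $(D,C)$ has a move into $W$ on every letter $a$ with $a^{-1}D\neq\emptyset$.

Suppose $W$ contains the initial position $(\mathrm{dom},\{(q_0,\varepsilon)\})$. Fix one such move for each position and letter. This defines a sequential transducer with domain $\mathrm{dom}$: it outputs $o$ on each move, except that on $\dashv$ it outputs $oy$ for some $(f,y)\in C'$. Tracing $(f,y)$ backwards gives an accepting run with the same total output. This run is ahead by at most $N$ letters after each input letter, hence by at most $N+M$ just before each input letter.

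Conversely, suppose a pruning $K$ exists. Let $c(w)$ be the longest common prefix of the outputs in $K(w)$. Each of these outputs is $c(w)x$ with $|x|\le N$. Let $C(w)$ collect the pairs (last state, $x$). Since $c(w)$ is a prefix of $c(wa)$, the positions $(w^{-1}\mathrm{dom},C(w))$ have all the required moves among themselves. Thus $W$ contains the initial position. ∎

The theorem therefore follows, with $k=N+M$, from the next statement.

**Proposition.** *If $T$ is finite-valued or deterministic, one can compute $\mathcal T_0$ and $N$ such that, if $T$ has a uniformiser, then $\mathcal T_0$ has a pruning of width $N$.*

Sections 3 and 4 prove the two cases independently.

## 3. Finite-valued transducers

Here we take $\mathcal T_0=\mathcal T$.

### 3.1 Equal outputs force bounded lag

**Lemma 2.** *Consider a finite automaton with $b$ states in which each transition $e$ carries $r$ pairs of words $(g_i(e),h_i(e))$, all of length at most $\lambda$. Extend $g_i,h_i$ to paths by concatenation. Suppose every accepting path $\pi$ has an index $i$ with $g_i(\pi)=h_i(\pi)$. Then this index can be chosen so that, for every prefix $\pi'$ of $\pi$, the words $g_i(\pi')$ and $h_i(\pi')$ are at distance at most $k=2\lambda b2^r$.*

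*Proof.* A *tuple* is a partial map $d$ from $\{1,\dots,r\}$ to $G$. A *continuation* from a state $s$ is a path from $s$ to an accepting state. Say that $d$ *covers* a continuation $\sigma$ if $d_i=g_i(\sigma)h_i(\sigma)^{-1}$ for some $i$.

For a transition $e$, let $d\cdot e$ have entries $g_i(e)^{-1}d_ih_i(e)$. Then $d$ covers $e\sigma$ exactly when $d\cdot e$ covers $\sigma$. Let $W_s^\ell$ be the set of tuples covering all continuations from $s$ of length at most $\ell$.

Each chain $W_s^0\supseteq W_s^1\supseteq\cdots$ has at most $2^r$ strict steps. To see this, give the elements $g\in G$ distinct positive integer codes $\langle g\rangle$. View a tuple as a point of $\mathbb Q^r$, with $0$ for undefined entries. It covers $\sigma$ exactly when it is a zero of
$$\prod_{i=1}^r\bigl(X_i-\langle g_i(\sigma)h_i(\sigma)^{-1}\rangle\bigr).$$
These polynomials lie in the $2^r$-dimensional space of multilinear polynomials. At each strict step, the span of the polynomials imposed so far must grow.

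Hence some $\ell\le b2^r$ satisfies $W_s^\ell=W_s^{\ell+1}$ for all $s$. For any $j$, we have $d\in W_s^{j+1}$ exactly when $d\in W_s^0$ and $d\cdot e\in W_{s'}^j$ for every transition $e\colon s\to s'$. So all the chains are constant from $\ell$ on.

An entry longer than $k$ cannot cover a continuation of length at most $\ell$. Therefore a tuple that covers all continuations from $s$ still does so after its entries longer than $k$ are deleted.

Now follow $\pi$, starting with the tuple $(1,\dots,1)$, which covers all continuations by hypothesis. At each transition $e$, replace $d$ by $d\cdot e$ and delete the entries longer than $k$. The tuple always covers all continuations from the current state. At the end it covers the empty path, so some surviving entry equals $1$. Its index is as required. ∎

**Lemma 3.** *One can compute $m$ and a trim unambiguous automaton $A$ for $\mathrm{dom}$, with one initial state, in which each transition on a letter $a$ carries an $m$-tuple of $a$-transitions of $\mathcal T$. The $m$ components of the accepting path on $w$ are accepting runs of $\mathcal T$, and together they produce every output of $w$.*

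*Proof.* Consider the product automaton of $m+1$ copies of $\mathcal T$ reading the same input, with one pair of outputs for every two copies. Let $k_m$ be the number given by the formula in Lemma 2.

Order the transitions of $\mathcal T$, and order runs on the same input lexicographically. Call an accepting run *minimal* if no smaller accepting run has the same input, the same output, and lag at most $k_m$ with it. Every output of an input is produced by a minimal run, namely the least run producing it.

An automaton reading two runs in parallel can check that they have equal outputs and lag at most $k_m$, by storing their delay. By projection and complementation, the minimal runs form an effectively regular set.

If $\mathcal T$ is $m$-valued, Lemma 2 shows that among any $m+1$ accepting runs on one input, two have equal outputs and lag at most $k_m$. So no input has $m+1$ minimal runs. This last property is decidable by an emptiness test, so we can find an $m$ satisfying it by trying $m=1,2,\dots$.

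For each $w\in\mathrm{dom}$, list its minimal runs in increasing order, repeating the last to obtain $m$ entries. Read in parallel, these lists form an effectively regular language, again by Boolean operations and projection. Take a trim deterministic automaton for it, and label each transition by its input letter. The result is unambiguous because each input has only one list. ∎

Let $P$ be the state set of $A$. Since $A$ is trim and unambiguous, **a path of $A$ is determined by its source, label and target**.

From now on, a *path on $w$* starts in the initial state of $A$ and may end anywhere. A *track on $w$* is such a path together with a choice of one of its $m$ components. It gives a run of $\mathcal T$ from $q_0$ on $w$.

### 3.2 Twins

Let $w$ be an input prefix. A word $y$ is a *loop at $i$ for $w$* if, for every path on $w$, there is a cycle labelled $y$ at the state that the path reaches after $i$ letters. It remains a loop at $i$ for every extension of $w$. A pair $(i,j)$ with $0\le i<j\le|w|$ is a *repeat* of $w$ if $w[i,j]$ is a loop at $i$ for $w[0,j]$.

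Given a track on $w$ and a repeat $(i,j)$, let $\alpha$ be the track's output up to position $i$. Let $\gamma$ be the output, in the same component, of the cycle labelled $w[i,j]$ at its $i$-th state. Two tracks on $w$ are *twins* if they have the same value of $\alpha\gamma\alpha^{-1}$ for every repeat.

This is an equivalence relation, and twins on $wa$ restrict to twins on $w$. If $d_i=\alpha^{-1}\alpha'$ is the delay of two tracks at position $i$, the condition for the repeat $(i,j)$ can be rewritten as
$$\gamma^{-1}d_i\gamma'=d_i. \tag{1}$$

Let $R$ be the triangle Ramsey number for $2^{|P|^2}$ colours. Put $H=R|P|^22^{|P|}$ and $N=2MH$.

**Lemma 4.** *The outputs of twins are at distance at most $N$.*

*Proof.* We show that their delays $d_i$ take fewer than $H$ values. This suffices, because $d_0=1$ and the length of the delay changes by at most $2M$ per letter.

Let $S_i$ be the set of last states of paths on $w[0,i]$. If there were $H$ values, we could choose $R$ positions with distinct delays, the same set $S_i$, and the same pair of states on the two underlying paths.

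Colour each pair $i<j$ of these positions by the reachability relation that $w[i,j]$ induces on $P$. A monochromatic triangle gives $i<j$ such that $y=w[i,j]$ and $yy$ induce the same relation.

We claim that $(i,j)$ is a repeat. Take any path on $w[0,j]$, with states $p$ at $i$ and $q$ at $j$. There is a state $p'$ with $p\xrightarrow{y}p'\xrightarrow{y}q$. Since $p'\in S_j=S_i$, some path on $w[0,j]$ passes through $p'$ at $i$ and ends in $q$. Uniqueness of paths gives $p'=p$, so there is a $y$-cycle at $p$.

The two twins themselves follow their $y$-cycles between $i$ and $j$. Thus (1) gives $d_j=d_i$, a contradiction. ∎

### 3.3 A uniformiser selects a class of twins

Suppose $U$ is a uniformiser. Apply Lemma 2 to $A\times U$, pairing the output of each component with that of $U$. Every path on a word extends to an accepting path. We therefore obtain a number $k$, depending on $U$, such that
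$$\text{every path on any word has a track whose lag with }U\text{ is at most }k. \tag{2}$$
Let $n$ be the number of elements of $G$ of length at most $2k$.

An *expansion* of an input prefix $w=a_1\cdots a_t$ is a factorised word
$$\widehat w=z_0\,a_1\,z_1\cdots z_{t-1}\,a_t$$
with two properties:

- each $z_i$ is a concatenation of *blocks* $y^n$, where each $y$ is a loop at $i$ for $w$;
- for every repeat $(i,j)$, one of the blocks of $z_i$ is $w[i,j]^n$.

Every path or track on $w$ *lifts* to $\widehat w$ by inserting the corresponding cycles. Call a track on $w$ *close* for $\widehat w$ if its lift has lag at most $k$ with $U$. By (2), every path on $w$ has a close track.

**Lemma 5.** *Any two tracks that are close for the same expansion are twins.*

*Proof.* Their lifts have lag at most $2k$ with each other. Suppose they enter a block $y^n$ with delay $d$, and their $y$-cycles output $\gamma$ and $\gamma'$.

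The $n+1$ delays $\gamma^{-c}d\gamma'^c$, for $0\le c\le n$, have length at most $2k$, so two coincide. Hence $\gamma^c=(d\gamma'd^{-1})^c$ for some $c\ge1$. Uniqueness of roots gives $\gamma^{-1}d\gamma'=d$.

Thus no block changes the delay, and every block of $z_i$ is entered with the original delay $d_i$. For the block $w[i,j]^n$, the equation just proved is (1). ∎

**Lemma 6.** *Let $\widehat w$ be an expansion of $w$, and let $wa$ be an input prefix. There are an expansion of $wa$ and a track close for it whose restriction to $w$ is close for $\widehat w$.*

*Proof.* Write $wa=a_1\cdots a_t$ and $\widehat wa=z_0a_1\cdots z_{t-1}a_t$, with $z_{t-1}=\varepsilon$. To be an expansion of $wa$, this word needs only the blocks for repeats of the form $(l,t)$. If there are no such repeats, take $\widehat wa$ and any close track.

Otherwise, let $(i,t)$ be the repeat with least $i$, and put
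$$x=a_{i+1}z_{i+1}\cdots z_{t-1}a_t.$$
Take any path $\pi$ on $wa$, and let $p$ be its $i$-th state. Let $\pi^\circ$ be the path on $wa$ that follows $\pi$ to position $i$ and then follows the cycle labelled $a_{i+1}\cdots a_t$ at $p$. The lift of $\pi^\circ$ to $\widehat wa$ ends with a cycle labelled $x$ at $p$. Since $\pi$ was arbitrary, $x$ is a loop at $i$ for $wa$.

Append the block $x^n$ to $z_i$. Then, for every repeat $(l,t)$, append $(a_{l+1}\cdots a_t)^n$ to $z_l$. This gives an expansion of $wa$.

The new word begins with $z_0a_1\cdots a_iz_ix=\widehat wa$, and the new lift of $\pi^\circ$ begins with its old lift. Any close track of $\pi^\circ$ is therefore as required. ∎

*Proof of the Proposition for finite-valued $T$.* Start with the empty expansion of $\varepsilon$, and use Lemma 6 inductively to choose an expansion of every input prefix. By Lemma 5, the close tracks on $w$ lie in one class of twins. Let $K(w)$ be the set of runs given by that class.

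By Lemma 6, some member of the class for $wa$ restricts to a member of the class for $w$. Since twins restrict to twins, every member does. By Lemma 4, $K$ is a pruning of width $N$, and $N$ was computed from $T$ alone. ∎

## 4. Deterministic transducers

A transition of $\mathcal T$ is *free* if its output is empty. By (Det), a free transition is the only transition with its source and input letter. The *cost* of a run is its number of non-free transitions. Put
$$B=2^{|Q|^2+|Q|},$$
and let $\mathrm{Reach}(q,u)$ be the set of states reachable from $q$ on input $u$ with cost at most $B$.

We consider pairs $(X,D)$, where $X\subseteq Q$ is nonempty and $D$ is a nonempty residual of $\mathrm{dom}$. There are at most $2^{|Q|}$ residuals.

A family $\mathcal F$ of pairs is *closed* if, for every $(X,D)\in\mathcal F$ and every nonempty word $w\in D$, there are $q\in X$ and a nonempty prefix $u$ of $w$ such that
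$$(\mathrm{Reach}(q,u),\,u^{-1}D)\in\mathcal F. \tag{3}$$

Call $(X,D)$ *good* if some sequential transducer with domain $D$ maps each $z\in D$ to a word $qv$ with $q\in X$ and $q\xrightarrow{z|v}f$. Its first output letter thus names a starting state. In this definition we allow an initial output word and no final output. If $T$ has a uniformiser, then $(\{q_0\},\mathrm{dom})$ is good.

**Lemma 7.** *The good pairs form a closed family.*

*Proof.* Let $U$ witness that $(X,D)$ is good, and let $w=a_1\cdots a_\ell\in D$ be nonempty. Put $D_t=w[0,t]^{-1}D$.

**Step 1: use non-free transitions only to reach something new.** We define relations $Y_t,Z_t\subseteq X\times Q$, and write $\mathbf Y_t=(Y_t,D_t)$ and $\mathbf Z_t=(Z_t,D_t)$. Let $Z_0$ be the identity on $X$, and let
$$Y_t=\{(q,r') : (q,r)\in Z_{t-1}\text{ and }r\xrightarrow{a_t|v}r'\text{ for some }r,v\}.$$
Call $t$ *fresh* if $\mathbf Y_t\ne\mathbf Z_i$ for all $i<t$. If $t$ is fresh, put $Z_t=Y_t$. Otherwise define $Z_t$ by the same formula as $Y_t$, but using only free transitions.

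The values $\mathbf Z_t$ at time $0$ and at fresh times are distinct, so fewer than $B$ times are fresh. Each pair in $Z_{t-1}$ is joined by a run on $w[0,t-1]$ whose transitions are free except at fresh times. Consequently,
$$(q,r)\in Y_t\quad\Longrightarrow\quad r\in\mathrm{Reach}(q,w[0,t]). \tag{4}$$

**Step 2: pump to enforce this restriction.** Fix $k\in\mathbb N$. Say that a word $x$ *leads* $(Z,E)$ to $(Z',E')$ if $x^{-1}E=E'$ and the following holds: whenever $(q,r)\in Z$ and a run on $x$ of cost at most $k$ goes from $r$ to $r'$, we have $(q,r')\in Z'$. This notion composes under concatenation, and $a_t$ leads $\mathbf Z_{t-1}$ to $\mathbf Y_t$.

We construct words $x_1,\dots,x_\ell$ such that:

- (i) $x_t$ leads $\mathbf Z_{t-1}$ to $\mathbf Z_t$;
- (ii) every nonempty prefix of $x_t$ leads $\mathbf Z_{t-1}$ to some $\mathbf Y_j$.

For fresh $t$, take $x_t=a_t$. Otherwise $\mathbf Y_t=\mathbf Z_i$ for some $i<t$. The word $y=x_{i+1}\cdots x_{t-1}$ then leads $\mathbf Y_t$ back to $\mathbf Z_{t-1}$. Take
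$$x_t=a_t(ya_t)^{(k+1)|Q|}.$$
Property (ii) follows by composition from (i) and (ii) for the earlier words.

For (i), consider a run on $x_t$ of cost at most $k$. It is free on some $|Q|$ consecutive copies of $ya_t$. A state repeats at the boundaries of these copies, so the run traverses a free cycle labelled by a power of $ya_t$. Free transitions have no alternatives, so the run stays on this cycle to the end. In particular, its last transition is free. Since $x_t$ without its last letter leads $\mathbf Z_{t-1}$ to itself, (i) follows.

**Step 3: wait for the first output of $U$.** By (i), the word $x_1\cdots x_\ell$ belongs to $D$. Let $u_k$ be its shortest nonempty prefix after which the total output of $U$ is nonempty. That output is the initial word of $U$ followed by the output of one transition, so it has finitely many possible values. By (i) and (ii), $u_k$ leads $\mathbf Z_0$ to some $\mathbf Y_t$, for the cost bound $k$.

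For infinitely many $k$, we therefore obtain the same index $t$, the same state $s$ of $U$ after $u_k$, and the same output $qo$, where $q\in X$. Consider only these $k$. Put $X'=\mathrm{Reach}(q,w[0,t])$. We finish by proving that $(X',D_t)$ is good.

Let $L$ be the regular set of inputs that take $U$ to $s$ with total output $qo$. From $s$, the transducer $U$ accepts exactly $D_t$. For $z\in D_t$, let $V(z)$ be $o$ followed by the output of $U$ from $s$ on $z$. Then
$$q\xrightarrow{uz\,|\,V(z)}f\qquad\text{for all }u\in L,\ z\in D_t. \tag{5}$$
For $r\in X'$, define the regular language
$$O_r=\{v : q\xrightarrow{u|v}r\text{ for some }u\in L\}.$$

*Some prefix of $V(z)$ belongs to some $O_r$.* Choose $k\ge|V(z)|$, and cut the run (5) for $u=u_k$ after $u_k$. This part has cost at most $k$, so it ends in a state $r$ with $(q,r)\in Y_t$. By (4), $r\in X'$.

*Whenever $V(z)=vv'$ with $v\in O_r$, we have $r\xrightarrow{z|v'}f$.* Choose $u\in L$ with a run $q\xrightarrow{u|v}r$. By (Det), the run (5) for this $u$ begins with that run.

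A sequential transducer can now compute $V(z)$ while suppressing output letters until the suppressed word first belongs to some $O_r$. It then emits $r$ and copies the remaining output. By the two observations, it witnesses that $(X',D_t)$ is good. ∎

Let $\mathcal T_0$ keep one transition with shortest output for each triple $(p,a,q)$ that has a transition. This changes neither the domain nor the sets $\mathrm{Reach}(q,u)$. Put $N=4BM$.

**Lemma 8.** *If a closed family $\mathcal F$ contains $(\{q_0\},\mathrm{dom})$, then $\mathcal T_0$ has a pruning of width $N$.*

*Proof.* Process the input in rounds. A round starts after an input prefix $x$, with a pair $(X,D)\in\mathcal F$ where $D=x^{-1}\mathrm{dom}$. At this point $K(x)$ consists of one run $\rho_q$ ending in each $q\in X$. The first round starts with $X=\{q_0\}$ and the empty run.

The round ends at the first nonempty further input $u$ for which some $q\in X$ satisfies (3). Fix such a $q$. Extend $\rho_q$ by one run on $u$ of cost at most $B$ to each state of $\mathrm{Reach}(q,u)$. These runs form $K(xu)$ and start the next round.

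Strictly inside the round, let $K(xu)$ contain all extensions of the runs $\rho_q$ by runs on $u$ of cost at most $B$. This set is nonempty. Indeed, complete $xu$ to a word of $\mathrm{dom}$. By closedness the round ends on that word, and the runs kept at its end have prefixes in $K(xu)$.

By construction, every kept run extends a run kept one letter earlier. All runs kept during a round extend one common run by cost at most $2B$: the run selected at the end of the previous round, or the empty run in the first round. Their outputs are therefore at distance at most $4BM$. ∎

Lemmas 7 and 8 prove the Proposition for deterministic $T$. This completes the proof of the Theorem. ∎

**Corollary.** *Sequential uniformisation of deterministic transducers is in EXPTIME.*

*Proof.* By Lemmas 1, 7 and 8, $T$ has a uniformiser exactly when $(\{q_0\},\mathrm{dom})$ belongs to the largest closed family. Compute this family from the at most $4^{|Q|}$ pairs by repeatedly deleting pairs that violate closedness.

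To test a pair $(X,D)$, use a deterministic automaton that, after reading $u$, stores $u^{-1}D$ and, for all $q,r$, the least cost of a run from $q$ to $r$ on $u$, capped at $B+1$. It has at most $2^{|Q|}(B+2)^{|Q|^2}=2^{O(|Q|^4)}$ states, and its state determines whether (3) holds for some $q\in X$.

A violation is a nonempty word of $D$ whose nonempty prefixes all avoid the states where (3) holds. Finding one is a reachability test. Finally, $|Q|$ is linear in the size of $T$. ∎
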